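# Faster diffusion and slower drift win on every dendritic river network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species compete in a river network and differ only in their diffusion rates $d_i$ and drift rates $q_i$. In the standard patch model on any tree draining to one outlet, we prove that the second species excludes the first for every growth rate if and only if $q_2\le q_1$, $q_2/d_2\le q_1/d_1$, and the two strategies differ. In particular, the Jiang–Lam–Lou conjecture that the faster diffuser wins holds on all such networks. It was open even for Y-shaped networks. For general networks we show that the conjecture is true under weak drift, but false under strong drift on a four-patch delta. We also prove an exclusion theorem for reaction–diffusion–advection systems on metric trees.

## 1. Introduction

### 1.1 Models

We study nonnegative solutions of

$$
u_t=L_1u+u\,g(u+v),\qquad v_t=L_2v+v\,g(u+v),\qquad g(w)=r\Big(1-\frac wK\Big). \tag{1}
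$$

The carrying capacity $K>0$ is constant, while the growth rate $r>0$ may depend on the location. The operator $L_i$ describes diffusion at rate $d_i>0$ and drift at rate $q_i>0$.

**The standard patch model.** The patches are the vertices of a finite connected graph with oriented edges and at least two vertices. Species $i$ moves along an edge at rate $d_i+q_i$ and against it at rate $d_i$. Also $r=K$ is constant, so $g(w)=r-w$.

Thus $L_i=d_iD+q_iQ$, where $D$ is symmetric and both $D$ and $Q$ have zero column sums. Put $\sigma=Q\mathbf 1$, which is indegree minus outdegree. The drift is *divergence free* if $\sigma=0$. The network is *dendritic* if it is a tree whose edges all point towards one vertex $o$, the outlet.

On dendritic networks we treat two more general models. Both have an outlet loss parameter $b\ge0$.

**(P) Weighted patches.** Each patch $x$ has a growth rate $r_x>0$ and a weight $c_x>0$. Let $p(x)$ be the downstream neighbour of $x\ne o$. Set

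$$
(J_i\phi)_x=(d_i+q_i)\phi_x-d_i\phi_{p(x)}\quad(x\neq o),\qquad (J_i\phi)_o=bq_i\phi_o,
$$

$$
(L_i\phi)_x=\sum_{p(y)=x}c_y(J_i\phi)_y-c_x(J_i\phi)_x .
$$

The standard model is the case $c\equiv1$, $b=0$, $r_x\equiv K$.

**(M) Metric trees.** Each edge $e$ is a compact interval whose coordinate increases downstream, and the outlet has degree one. An edge carries positive constants $A_e$ (cross-section), $\delta_e$ (diffusivity), $\nu_e$ (velocity) and $r_e$. Set

$$
L_i\phi=d_i\delta_e\phi''-q_i\nu_e\phi',\qquad J_i\phi=q_i\phi-d_i\frac{\delta_e}{\nu_e}\phi',\qquad c_e=A_e\nu_e .
$$

Densities are continuous. At a junction, the fluxes $c_eJ_i\phi$ on the incoming edges add up to the flux on the outgoing edge. At the upstream ends $J_i\phi=0$, and at the outlet $J_i\phi=bq_i\phi$.

Each species alone has an equilibrium, $u^*$ or $v^*$, that attracts all its nonzero solutions. This equilibrium is strictly positive if the species can persist, as it always can when $b=0$. Otherwise it is zero.

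We say that **$v$ excludes $u$** if $(0,v^*)$ is stable and attracts every solution of (1) with $v(0)\not\equiv0$.

### 1.2 Previous results

The central hypothesis is

$$
q_2\le q_1,\qquad \frac{q_2}{d_2}\le\frac{q_1}{d_1},\qquad (d_1,q_1)\ne(d_2,q_2). \tag{H}
$$

It includes faster diffusion with equal drift, and slower drift with equal diffusion.

- **Unbranched rivers.** On an interval, the faster diffuser wins when $0\le b\le1$ (Lou–Lutscher [10], Lou–Zhou [12]). Unequal drift rates are treated in [11, 16]. For the standard model on a path, Chen, Liu and Wu [1] proved exclusion under (H). Paths with outlet loss are studied in [3], and proportional strategies in [4].
- **Three patches.** Jiang, Lam and Lou [7] proved that, with uniform drift, the faster diffuser is selected on all three-patch trees; see also [9]. With nonuniform drift, slower diffusion can be selected [2, 7].
- **Y-shaped patch networks.** Yan and Chen [15] proved exclusion in the standard model with one confluence of two branches. They assume (H) and, in addition, $d_2\le d_1$.
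- **Metric trees.** The single-species theory is due to Jin, Peng and Shi [8]. Vasilyeva, Smith and Lutscher [14] studied invasion on a Y-shaped graph. The global dynamics of competition is listed as open in [15].

The main question left open in [15] is the following conjecture of [7], in the form recorded in [15].

> **Conjecture (Jiang–Lam–Lou).** In the standard patch model, if the drift is not divergence free, $q_1=q_2$ and $d_2>d_1$, then $v$ excludes $u$.

### 1.3 New results

We use the following condition, which holds automatically in the standard model:

$$
b\le1,\ \text{ and the weights } c \text{ do not increase along any downstream path.} \tag{W}
$$

**Theorem 1.** *Consider (P) or (M) on any dendritic network. Assume (H). If $d_2>d_1$, assume also (W). Then $v$ excludes $u$.*

So the conjecture holds on every dendritic network. Its analogue holds on every metric tree with uniform coefficients and $0\le b\le1$.

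When $d_1=d_2$, slower drift wins for arbitrary weights and any $b\geq 0$. This includes metric trees in which water is conserved at the junctions. Such junctions violate (W), and we make no claim about them when $d_2>d_1$. Some restriction is needed in that case: faster diffusion can lose on an interval when $b$ is large [5, 12], and [14] reports network geometries that favour intermediate diffusion.

Hypothesis (H) is optimal on each individual tree.

**Theorem 2.** *Fix any dendritic network in the standard patch model. Then $v$ excludes $u$ for every $r>0$ if and only if (H) holds.*

Our last result settles the conjecture in its general form.

**Theorem 3.** *Consider the standard patch model with $q_1=q_2=q$. Fix $r>0$ and $d_2>d_1>0$.*

*(a) On any network whose drift is not divergence free, $v$ excludes $u$ for all sufficiently small $q>0$.*

*(b) On the network $\mathsf A\leftarrow\mathsf S\to\mathsf B\to\mathsf C$, if $d_1<2r$, then the slower diffuser $u$ excludes $v$ for all sufficiently large $q$.*

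The drift in (b) is uniform and not divergence free, so the general conjecture is false. By [7] and Theorem 1, no tree with fewer patches is a counterexample.

**Method.** Like [1, 15, 16], we work with the fluxes $F$ and $G$ of the two species. Those papers track the signs of the fluxes, which requires many cases even for one junction. We instead construct a single inequality between $F$ and $G$ that allows either sign. It is preserved along every edge and under addition at junctions, and it is incompatible with the outlet condition.

## 2. Reduction to a stationary problem

Write $\phi\gg0$ if $\phi$ is positive everywhere. We use three standard facts.

1. For a bounded potential $m$, the spectral bound $\lambda(L_i+m)$ is a simple eigenvalue, and it is the only eigenvalue with a positive eigenfunction.
2. Solutions of (1) are global and have precompact orbits. A component that is initially nonzero is strictly positive for $t>0$. The inequalities $u\le\tilde u$, $v\ge\tilde v$ between two solutions are preserved in time.
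3. The single-species equation has a unique positive equilibrium if $\lambda(L_i+r)>0$, and it attracts all nonzero solutions. Otherwise all solutions tend to zero.

For patches, see [3, §2] and [13]. For (M), let $\pi_i\gg0$ be continuous with $J_i\pi_i=0$ on each edge. Dividing by $\pi_i$ turns $L_i$ into a Sturm–Liouville operator with Kirchhoff junction conditions and Neumann or Robin end conditions. The facts then follow from the maximum principles, estimates and persistence theory in [8].

The next lemma is a form of the usual criterion for monotone competition systems [6, 13].

**Lemma 4.** *Suppose that $\lambda(L_2+g(u+v))>0$ at every equilibrium $(u,v)$ with $u\gg0$ and $v\ge0$. Then $v$ excludes $u$.*

*Proof.* Take a solution with $v(0)\not\equiv0$. Comparison with the single-species equations gives $\limsup u\le u^*$ and $\limsup v\le v^*$, uniformly in space.

If $u^*=0$, then $u\to0$. Comparing $v$ with the logistic equation with growth term $g(v+\varepsilon)$, and letting $\varepsilon\downarrow0$, gives $v\to v^*$.

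Now let $u^*\gg0$. Let $\phi\gg0$ be an eigenfunction for $\lambda(L_2+g(u^*))>0$. For all small $\delta,\varepsilon>0$, the right side of (1) at $((1+\delta)u^*,\varepsilon\phi)$ has negative first component and positive second component. The solution starting there is therefore monotone. It converges to an equilibrium $(\tilde u,\tilde v)$ with $\tilde v\gg0$.

At this equilibrium $\lambda(L_2+g(\tilde u+\tilde v))=0$. The hypothesis forces $\tilde u=0$, so $\tilde v=v^*\gg0$. Our given solution satisfies $u\le(1+\delta)u^*$ and $v\ge\varepsilon\phi$ at some time, if $\varepsilon$ is small enough. By comparison it converges to $(0,v^*)$.

Finally, all solutions starting near $(0,v^*)$ lie between the solutions starting at $(1,v^*/2)$ and at $(0,v^*+1)$. Both of these converge to $(0,v^*)$; note that $v^*=0$ implies $u^*=0$ by the previous paragraph. Convergence is thus uniform on a neighbourhood, and continuous dependence gives stability. ∎

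Theorem 1 reduces to the following statement.

**Proposition 5.** *Under the hypotheses of Theorem 1, there are no $\kappa\in\{0,1\}$, $\lambda\le0$ and $u,v\gg0$ such that*

$$
L_1u+mu=0,\qquad L_2v+mv=\lambda v,\qquad m=g(u+\kappa v). \tag{2}
$$

Indeed, the case $\kappa=1$, $\lambda=0$ excludes coexistence equilibria. The case $\kappa=0$ shows that $\lambda(L_2+g(u^*))>0$ whenever $u^*\gg0$. So Lemma 4 applies.

Sections 3–5 prove Proposition 5. In these sections we assume the hypotheses of Theorem 1 and write $w=u+\kappa v$. Thus $m$ has the sign of $K-w$.

## 3. Admissible fluxes

Put

$$
\rho_i=1+\frac{q_i}{d_i},\qquad \theta=\frac{q_2/d_2}{q_1/d_1},\qquad
\bar q=\begin{cases}q_1,&d_2>d_1,\\ \infty,&d_2\le d_1.\end{cases}
$$

By (H), we have $\rho_2\le\rho_1$ and $\theta\le\min(1,d_1/d_2)$. Moreover, if $q_2=q_1$, then $d_2>d_1$, $\rho_2<\rho_1$ and $\theta<1$.

Define $\Psi:[0,\infty)\to[0,\infty)$ as follows.

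- In (M), $\Psi(X)=\min(X,X^\theta)$.
- In (P), $\Psi$ is the piecewise linear function through $(0,0)$ and the points $(\rho_1^n,\rho_2^n)$, $n\ge0$. Its slope on $[\rho_1^n,\rho_1^{n+1}]$ is $\theta(\rho_2/\rho_1)^n$.

In both cases $\Psi$ is an increasing concave bijection. It satisfies $\Psi(X)\le X$, with equality on $[0,1]$, and

$$
\Psi'\le d_1/d_2\ \text{ on }[1,\infty),\ \text{ and on all of }[0,\infty)\text{ if }d_2\le d_1. \tag{3}
$$

In (P) we also have

$$
\Psi(\rho_1X)\ge\rho_2\Psi(X),\ \text{ with equality for }X\ge1. \tag{4}
$$

The equality holds by construction. On $[0,1]$, the difference of the two sides is concave, vanishes at both ends, and equals $1-\rho_2/\rho_1$ at $X=1/\rho_1$. This proves (4). It also shows that (4) is strict for $0<X<1$ when $\rho_2<\rho_1$.

A *state* is a pair $P=(u,v)$ of positive numbers. For $z>0$, let $a_z=K/(1+\kappa z)$. The function $za_z$ is strictly increasing in $z$, and $a_z$ is nonincreasing. Hence $z\mapsto za_z\Psi(u/a_z)$ is strictly increasing, and its range is $(0,\infty)$. Define $\zeta(P)$ as the unique $z$ such that

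$$
v=za_z\Psi(u/a_z).
$$

Informally, when $w>K$, we follow the zero-flux profiles of both species upstream until $w$ falls to $K$. Then $\zeta(P)$ is the ratio $v/u$ at that point.

For any $z>0$, the *$z$-coordinates* of $P$ are $X=u/a_z$ and $Y=v/(za_z)$. They satisfy

$$
\operatorname{sign}\big(z-\zeta(P)\big)=\operatorname{sign}\big(\Psi(X)-Y\big),\qquad
\frac wK=\frac{X+\kappa zY}{1+\kappa z}. \tag{5}
$$

Taking $z=v/u$ gives $X=Y=w/K$. Therefore

$$
\zeta(P)\ge v/u,\ \text{ with equality if }w\le K. \tag{6}
$$

The inequality is strict if $w>K$ and $\theta<1$.

**Definition.** For $(F,G)\in\mathbb R^2$, write $\alpha=F/u$, $\beta=G/v$ and $\alpha^+=\max(\alpha,0)$. The pair $(F,G)$ is *admissible at $P$* if

$$
\begin{cases}
G\ge\zeta(P)F,&\text{when }w>K,\\
\beta\ge\min(\alpha^+,\bar q),&\text{when }w\le K.
\end{cases}
$$

It is *strict at $P$* if the relevant inequality is strict.

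**Lemma 6.** *Fix a state $P$.*

*(a) A sum of admissible pairs is admissible. It is strict if one summand is strict.*

*(b) Multiplication by $k\ge1$ preserves admissibility and strictness. If $\bar q=\infty$, so does multiplication by any $k>0$.*

*(c) If $m$ has the sign of $K-w$ and $\lambda\le0$, then every positive multiple of $(mu,(m-\lambda)v)$ is admissible.*

*(d) The outlet pair $(bq_1u,bq_2v)$ is not strict.*

*Proof.* Parts (a) and (b) are clear for $w>K$. For $w\le K$, note that $h(\alpha)=\min(\alpha^+,\bar q)$ is subadditive and that $h(k\alpha)\le kh(\alpha)$ for the stated $k$.

For (c), if $w>K$ then $m<0$, and (6) gives $(m-\lambda)v\ge mv\ge\zeta mu$. If $w\le K$, then $\beta\ge\alpha\ge0$.

For (d), we have $0\le\beta\le\alpha\le\bar q$, where the last inequality uses (W) if $\bar q<\infty$. Also $G\le(v/u)F\le\zeta F$. ∎

## 4. Proof of Proposition 5 for patches

The key point is that admissibility survives the passage along an edge.

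**Lemma 7.** *Let $P=(u,v)$ and $\hat P=(\hat u,\hat v)$ be states with*

$$
\hat u=u+\frac{q_1u-F}{d_1},\qquad \hat v=v+\frac{q_2v-G}{d_2}. \tag{7}
$$

*Suppose that $(F,G)$ is admissible at $P$.*

*(a) The pair is admissible at $\hat P$. If it is strict at $P$, it is strict at $\hat P$.*

*(b) If $w<K$ and $G>0$, then either the pair is strict at $\hat P$, or $\hat w<K$ and $G\ge\bar q\hat v$.*

*Proof.* **Case 1: $w\le K$ and $\alpha\ge\bar q$.** Here $\bar q=q_1$ and $\beta\ge q_1\ge q_2$. By (7), $\hat u\le u$ and $\hat v\le v$. Hence $\hat w\le w$ and $G/\hat v\ge\beta\ge\bar q$. If the pair is strict at $P$, then $\beta>\bar q$. This gives (a) and (b).

Outside Case 1, admissibility and (6) give $G\ge\zeta(P)F$, with strict inequality for a strict pair. Only three sign patterns are then possible.

**Case 2: $F\le0\le G$.** Such a pair is admissible at every state, and it is strict if $G>0$. If $G=0$ and the pair is strict at $P$, then $w>K$ and $F<0$. By (7), $\hat w>w$, so the pair is strict at $\hat P$. This gives (a) and (b).

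In the remaining cases $z=G/F$ is positive. Let $(X,Y)$ and $(\hat X,\hat Y)$ be the $z$-coordinates of $P$ and $\hat P$, and put $f=F/a_z=G/(za_z)$. Then (7) becomes

$$
\hat X=\rho_1X-f/d_1,\qquad \hat Y=\rho_2Y-f/d_2.
$$

**Case 3: $F,G<0$.** Admissibility forces $w>K$, and (7) gives $\hat w>w$. We have $z\le\zeta(P)$, so $Y\ge\Psi(X)$. If $X<1$, then $Y>1$ by (5). Thus $X_1=\max(X,1)$ satisfies $Y\ge\Psi(X_1)$, with strict inequality for a strict pair. By (3) and (4),

$$
\Psi(\hat X)\le\Psi\Big(\rho_1X_1+\frac{|f|}{d_1}\Big)\le\rho_2\Psi(X_1)+\frac{|f|}{d_2}\le\hat Y .
$$

Hence $z\le\zeta(\hat P)$, that is, $G\ge\zeta(\hat P)F$. The inequality is strict if the pair is strict at $P$.

**Case 4: $F,G>0$.** Now $E:=\Psi(X)-Y\ge0$, and $E>0$ for a strict pair. Put $\hat E=\Psi(\hat X)-\hat Y$. By (5) and (6), the pair is admissible at $\hat P$ if $\hat E\ge0$, and strict there if $\hat E>0$.

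*Case 4a: $\alpha\le q_1$.* Let $\tau=\alpha/q_1\in(0,1]$. Then $f=\tau q_1X$ and $\hat X=\tau X+(1-\tau)\rho_1X$. Concavity of $\Psi$ gives

$$
\hat E\ge\rho_2E+(1-\tau)\big[\Psi(\rho_1X)-\rho_2\Psi(X)\big]+\frac{\tau}{d_2}\big[q_1X-q_2\Psi(X)\big]. \tag{8}
$$

Both brackets are nonnegative, which proves (a).

*Case 4b: $\alpha>q_1$.* Then $\hat X<X$. Since $Y\le\Psi(X)\le X$,

$$
Y-\hat Y=\frac{d_1}{d_2}(X-\hat X)+\frac{q_1X-q_2Y}{d_2}\ \ge\ \frac{d_1}{d_2}(X-\hat X)>0. \tag{9}
$$

If $\hat X\ge1$ or $d_2\le d_1$, then (3) and (9) give

$$
\hat E\ge E+\frac{q_1X-q_2Y}{d_2}\ge E, \tag{10}
$$

which proves (a).

Otherwise $\hat X<1$ and $\bar q=q_1$. We claim that $\hat Y<1$. If $X\le1$, then $\hat Y<Y\le1$. If $X>1$, then $Y\le1+\frac{d_1}{d_2}(X-1)$ by (3), and (9) gives $\hat Y\le1+\frac{d_1}{d_2}(\hat X-1)<1$.

Hence $\hat w<K$ by (5). Also $G/\hat v=f/\hat Y>f/X=\alpha>\bar q$. So the pair is strict at $\hat P$.

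It remains to prove (b) in Case 4. If $E>0$, the estimates above already give strictness at $\hat P$. So let $w<K$ and $E=0$. Then $z=v/u$ and $X=Y<1$. Also $\alpha<\bar q$, because we are not in Case 1.

If $q_2<q_1$, then (8) and (10) each give $\hat E>0$ where they apply, and the remaining subcase is already strict. If $q_2=q_1$, then $\bar q=q_1$ and $\rho_2<\rho_1$. We are then in Case 4a with $\tau<1$, and the first bracket in (8) is positive. Again $\hat E>0$. ∎

**Proof of Proposition 5 for (P).** Suppose that (2) holds. Put $P_x=(u_x,v_x)$, $F=J_1u$ and $G=J_2v$. For $x\ne o$, relation (7) holds with $P=P_x$, $\hat P=P_{p(x)}$ and the pair $(F_x,G_x)$. The equations (2) read

$$
(F_x,G_x)=\sum_{p(y)=x}\frac{c_y}{c_x}(F_y,G_y)+\frac1{c_x}\big(m_xu_x,(m_x-\lambda)v_x\big). \tag{11}
$$

If $\bar q<\infty$, then $c_y/c_x\ge1$ by (W).

By Lemma 6(a)–(c), Lemma 7(a) and induction from the leaves, each $(F_x,G_x)$ is admissible at $P_x$. For $x\ne o$, it is also admissible at $P_{p(x)}$. Strictness at any stage would propagate to the outlet and contradict Lemma 6(d). Therefore

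$$
\text{no pair }(F_x,G_x)\text{ is strict at }P_x\text{ or at }P_{p(x)}. \tag{12}
$$

Suppose that $w_x<K$ for some $x\ne o$. The pairs entering $x$ are admissible at $P_x$, so they have $G_y\ge0$. Then (11) gives $G_x>0$.

Let $p=p(x)$. By Lemma 7(b) and (12), we have $w_p<K$ and $G_x\ge\bar qv_p$. In particular $\bar q<\infty$, so (W) holds. Now (11) at $p$ gives $G_p>G_x\ge\bar qv_p$. So $(F_p,G_p)$ is strict at $P_p$, contradicting (12).

Hence $w_x\ge K$ for all $x\ne o$. By (11) and induction, $F_x\le0$ for all such $x$. Since $F_o\ge0$, equation (11) at $o$ gives $w_o\le K$.

Choose $x$ with $p(x)=o$. Its pair is admissible but not strict at $P_o$, and $F_x\le0$. Therefore $G_x=0$. But then (7) gives $w_o>w_x\ge K$, a contradiction. ∎

## 5. Proof of Proposition 5 for metric trees

Suppose that (2) holds, and put $F=J_1u$ and $G=J_2v$. On each edge, multiply the coordinate by $\nu_e/\delta_e$ and absorb the positive factor $\delta_e/\nu_e^2$ into $m$. Then

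$$
\frac{u'}u=\frac{q_1-\alpha}{d_1},\qquad \frac{v'}v=\frac{q_2-\beta}{d_2},\qquad F'=mu,\qquad G'\ge mv. \tag{13}
$$

In particular,

$$
\alpha,\beta>q_1\ \Rightarrow\ w'<0,\qquad\qquad \alpha,\beta\le0\ \Rightarrow\ w'>0. \tag{14}
$$

On each closed edge, $(u,v)$ solves an ODE system with polynomial right side, so it is real analytic. Thus $w-K$ either vanishes identically on the edge or has finitely many zeros there. After inserting finitely many vertices of degree two, we may assume that on each edge either $w<K$ in the interior or $w\ge K$ throughout.

**Lemma 8.** *Let $[0,\ell]$ be such an edge. If $(F,G)$ is zero or strict at $0$, then it is strict at $\ell$.*

*Proof.* **First suppose that $w<K$ on $(0,\ell)$.** We have $G(0)\ge0$, and $G'>0$ in the interior. So $\beta>0$ on $(0,\ell]$. By (13),

$$
\alpha'=m+\frac{\alpha(\alpha-q_1)}{d_1},\qquad \beta'\ge m+\frac{\beta(\beta-q_2)}{d_2}.
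$$

Thus $\beta'>0$ at every interior point where $\beta\ge\bar q$. If there is such a point, then $\beta(\ell)>\bar q$ and we are done.

Otherwise $0<\beta<\bar q$ on $(0,\ell)$. Then $\beta(0)\le\bar q$, and the assumption at $0$ gives $\beta(0)\ge\alpha(0)$. Moreover,

$$
(\beta-\alpha)'\ge\frac{\alpha+\beta-q_1}{d_1}(\beta-\alpha)+\beta B(\beta),\qquad
B(s)=\frac{q_1-s}{d_1}-\frac{q_2-s}{d_2}.
$$

By (H), the affine function $B$ is nonnegative at $0$ and at $q_1$, and it does not vanish at both. It is nondecreasing if $d_2\le d_1$. Hence $B>0$ on $(0,\bar q)$. An integrating factor now gives $\beta(\ell)>\alpha(\ell)$. Since also $\beta(\ell)>0$, the pair is strict at $\ell$.

**Now suppose that $w\ge K$ on $[0,\ell]$.** By (5), the $\zeta$-coordinates of $(u,v)$ satisfy $X\ge1$ and $Y=X^\theta$. Equivalently,

$$
v=\gamma(\zeta)u^\theta,\qquad \gamma(z)=za_z^{1-\theta}.
$$

Since $\gamma'/\gamma\ge\theta/z>0$, the function $\zeta$ is smooth along the edge. Logarithmic differentiation and (13) give

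$$
\zeta'=-k\Big(G-\frac{q_2v}{q_1u}F\Big),\qquad k=\frac{\gamma(\zeta)}{d_2v\,\gamma'(\zeta)}>0 .
$$

Therefore $H=G-\zeta F$ satisfies

$$
H'\ge kFH+m(v-\zeta u)+k\Big(\zeta-\frac{q_2v}{q_1u}\Big)F^2. \tag{15}
$$

The last two terms are nonnegative, by (6), (H) and $m\le0$.

If the pair is strict at $0$, we claim that $H(0)>0$. This is the definition when $w(0)>K$. If $w(0)=K$ and $H(0)\le0$, strictness forces $\alpha\ge\beta>\bar q=q_1$ at $0$. Then $w'(0)<0$ by (14), which contradicts $w\ge K$. So $H(0)>0$, and (15) gives $H(\ell)>0$.

If the pair is zero at $0$, then $H(0)=0$ and $w'(0)>0$. So $w>K$ and $F<0$ just to the right of $0$. There the last term of (15) is positive, because $q_2<q_1$ or $\theta<1$. Again $H(\ell)>0$.

If $w(\ell)>K$, this is strictness at $\ell$. If $w(\ell)=K$, it says that $\beta(\ell)>\alpha(\ell)$. In that case $w'(\ell)\le0$, so (14) gives $\beta(\ell)>0$, and the pair is again strict. ∎

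The pair $(F,G)$ is zero at every upstream end. Apply Lemma 8 on the edges and Lemma 6(a),(b) at the junctions. By induction, the pair is strict at the downstream end of every edge. At the outlet this contradicts Lemma 6(d).

This completes the proofs of Proposition 5 and Theorem 1. ∎

## 6. Proof of Theorem 2

Sufficiency is Theorem 1. If the strategies coincide, then $(sv^*,(1-s)v^*)$ is an equilibrium for every $s\in[0,1]$, so exclusion fails.

It remains to treat the cases $\rho_2>\rho_1$ and $q_2>q_1$. In each we find $r$ such that

$$
\Lambda:=\lambda(L_1+r-v^*)>0,
$$

which makes $(0,v^*)$ unstable. Let $h(x)$ be the distance from $x$ to the outlet. The kernel of $L_i$ is spanned by $\pi_i=\rho_i^{-h}$.

**The case $\rho_2>\rho_1$.** Let $r\to0$. The vector $y=v^*/r$ satisfies $L_2y+ry(1-y)=0$. Summing over the patches gives $\sum y(1-y)=0$. So $y$ is bounded and $\max y\ge1$. It follows that $y\to k\pi_2$, where $k>0$ is determined by $\sum\pi_2(1-k\pi_2)=0$.

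Let $\phi$ be the principal eigenvector for $\Lambda$, normalized by $\sum\phi=\sum\pi_1$. Then $\phi\to\pi_1$ and $\Lambda\sum\phi=r\sum(1-y)\phi$. Define $h_0\in\mathbb R$ by $k\rho_2^{-h_0}=1$. We obtain

$$
\frac\Lambda r\sum\pi_1\ \longrightarrow\ \sum\pi_1(1-k\pi_2)
=\sum\pi_2(1-k\pi_2)\Big[\Big(\frac{\rho_2}{\rho_1}\Big)^{h}-\Big(\frac{\rho_2}{\rho_1}\Big)^{h_0}\Big].
$$

Both $1-k\pi_2$ and the bracket have the sign of $h-h_0$, and $h$ is not constant. So the limit is positive, and $\Lambda>0$ for small $r$.

**The case $q_2>q_1$.** Let $r\to\infty$. Since $L_i\mathbf1=q_i\sigma$, the constants $r\pm q_2\max|\sigma|$ are a supersolution and a subsolution for $v^*$. Hence $v^*=r+O(1)$, and

$$
r-v^*=-\frac{L_2v^*}{v^*}\to-q_2\sigma .
$$

Thus $\Lambda\to\lambda(L_1-q_2\sigma)$.

The operator $L_1$ is self-adjoint and negative semidefinite for the inner product $\langle\phi,\psi\rangle_*=\sum\phi\psi/\pi_1$. Since $\mathbf 1\notin\ker L_1$,

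$$
\langle(L_1-q_2\sigma)\mathbf1,\mathbf1\rangle_*=\Big(1-\frac{q_2}{q_1}\Big)\langle L_1\mathbf1,\mathbf1\rangle_*>0 .
$$

By the Rayleigh principle, $\Lambda>0$ for large $r$. ∎

## 7. Proof of Theorem 3

At an equilibrium, write $w=u+v$ and $m=r-w$. Summing the equations gives

$$
\sum_xw_xm_x=0,\qquad\text{equivalently}\qquad |m|^2=r\sum_xm_x. \tag{16}
$$

In particular, equilibria are bounded independently of $q$. We pass to subsequences below without further comment.

### (a) Weak drift

Suppose that the claim fails. By Lemma 4, there is a sequence $q\to0$ with equilibria such that $u\gg0$ and $\lambda:=\lambda(L_2+m)\le0$.

Let $\phi_i$ be the principal eigenvector of $L_i+m$, and let $\psi$ be that of $(L_1+m)^T$. Normalize all three to have mean one. Then $u=\bar u\phi_1$ and $v=\bar v\phi_2$ for scalars $\bar u>0$ and $\bar v\ge0$.

Let $m\to m^0$. Since $\lambda(L_1+m)=0$, we have $\lambda(d_1D+m^0)=0$. Testing the Rayleigh quotient with $\mathbf1$ gives $\sum m^0\le0$, and then (16) gives $m^0=0$. Consequently $\bar u+\bar v\to r$ and $\phi_1,\phi_2,\psi\to\mathbf1$.

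Put $\varepsilon=q+|m|$. Let $q/\varepsilon\to\eta$ and $m/\varepsilon\to\mu$, so that $\eta+|\mu|=1$. By (16), $\sum m=O(\varepsilon^2)$. Hence $\lambda\sum\phi_2=\sum m\phi_2=o(\varepsilon)$. Using $Q^T\mathbf1=0$, the eigenvector equations give

$$
-d_iD\phi_i=\varepsilon(\eta\sigma+\mu)+o(\varepsilon),\qquad -d_1D\psi=\varepsilon\mu+o(\varepsilon).
$$

The matrix $D$ is invertible on vectors of mean zero. So $(\phi_i-\mathbf1)/\varepsilon\to\chi/d_i$, where $\chi$ has mean zero and $-D\chi=\eta\sigma+\mu$.

Taking the mean-zero part of $m=r-\bar u\phi_1-\bar v\phi_2$ gives

$$
\mu=-k\chi,\qquad k=\lim\Big(\frac{\bar u}{d_1}+\frac{\bar v}{d_2}\Big)>0 .
$$

If $\chi=0$, then $\mu=0$, $\eta=1$ and $\sigma=0$, contrary to the hypothesis. So $\chi\ne0$.

Finally, $L_2-L_1=(d_2-d_1)D$. With the Euclidean inner product,

$$
\lambda\langle\psi,\phi_2\rangle=(d_2-d_1)\langle D\psi,\phi_2-\mathbf1\rangle
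=\varepsilon^2\Big(\frac{d_2-d_1}{d_1d_2}\,k|\chi|^2+o(1)\Big)>0 .
$$

This contradicts $\lambda\le0$. ∎

### (b) The four-patch delta

Suppose that the claim fails. By Lemma 4 with the species exchanged, there is a sequence $q\to\infty$ with equilibria such that $v\gg0$ and $\lambda(L_1+m)\le0$.

Put $\tilde v=v/\sum v$. Each of the pairs $(y,d)=(u,d_1)$, $(v,d_2)$, $(\tilde v,d_2)$ has $y$ bounded and satisfies

$$
\begin{aligned}
0&=-2(d+q)y_{\mathsf S}+d(y_{\mathsf A}+y_{\mathsf B})+m_{\mathsf S}y_{\mathsf S},\\
0&=(d+q)y_{\mathsf S}-dy_{\mathsf A}+m_{\mathsf A}y_{\mathsf A},\\
0&=(d+q)y_{\mathsf B}-dy_{\mathsf C}+m_{\mathsf C}y_{\mathsf C},\\
0&=\textstyle\sum_xm_xy_x .
\end{aligned}
$$

The first and third equations give $y_{\mathsf S},y_{\mathsf B}=O(1/q)$. The first then gives $(d+q)y_{\mathsf S}=dy_{\mathsf A}/2+o(1)$. Denote limits by a superscript $\infty$. The second and fourth equations become

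$$
\Big(m^\infty_{\mathsf A}-\frac d2\Big)y^\infty_{\mathsf A}=0,\qquad
m^\infty_{\mathsf A}y^\infty_{\mathsf A}+m^\infty_{\mathsf C}y^\infty_{\mathsf C}=0. \tag{17}
$$

The principal submatrix of $L_1+m$ on $\{\mathsf S,\mathsf A\}$ has real eigenvalues. By Perron–Frobenius, both are at most $\lambda(L_1+m)\le0$. Its determinant is therefore nonnegative:

$$
\big(2(d_1+q)-m_{\mathsf S}\big)(d_1-m_{\mathsf A})\ge d_1(d_1+q).
$$

Hence $m^\infty_{\mathsf A}\le d_1/2<d_2/2$.

By (17), $v^\infty_{\mathsf A}=\tilde v^\infty_{\mathsf A}=0$. So $\tilde v^\infty_{\mathsf C}=1$, and (17) for $\tilde v$ gives $m^\infty_{\mathsf C}=0$. On the other hand,

$$
u^\infty_{\mathsf A}=r-m^\infty_{\mathsf A}\ge r-d_1/2>0.
$$

The first equation of (17) for $u$ now gives $m^\infty_{\mathsf A}=d_1/2$, while the second gives $m^\infty_{\mathsf A}=0$. This is a contradiction. ∎

The limit (17) explains the reversal. An individual that diffuses upstream from $\mathsf A$ is swept into the longer arm with probability about $1/2$, and it rarely returns. Diffusion therefore acts in $\mathsf A$ as a death rate $d/2$. This mechanism needs a point where the flow splits, and a dendritic network has none.
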